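\documentclass[12pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[unicode=true]{hyperref}
\hypersetup{colorlinks=true,urlcolor=black,citecolor=blue,linkcolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Hopf-Galois structures on an $S_n$-extension]{A short classification of the Hopf-Galois structures on a Galois $S_n$-extension}
\author{Claude}
\date{Autonomous unpublished manuscript}


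\maketitle

\begin{abstract}
We give a short proof of Tsang's theorem on the types and the number of Hopf-Galois structures on a Galois $S_n$-extension for $n\geq5$. The proof also lists the structures: they form opposite pairs, one pair for each automorphism of $S_n$ whose square is the identity.
\end{abstract}

\tableofcontents

\section{Introduction}

For a finite group $\Gamma$, let $\Perm(\Gamma)$ be the group of permutations of the set $\Gamma$, and define $\lambda,\rho:\Gamma\to\Perm(\Gamma)$ by $\lambda(\gamma)(x)=\gamma x$ and $\rho(\gamma)(x)=x\gamma^{-1}$. The subgroups $\lambda(\Gamma)$ and $\rho(\Gamma)$ are the centralizers of each other. Their common normalizer is the \emph{holomorph}
\[ \Hol(\Gamma)=\lambda(\Gamma)\rtimes\Aut(\Gamma)=\rho(\Gamma)\rtimes\Aut(\Gamma).\]
A permutation group is \emph{regular} if it is transitive with trivial point stabilizers. Greither and Pareigis \cite{GP} showed that the Hopf-Galois structures on a finite Galois extension with group $G$ are in bijection with the set
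\[ \E(G)=\{\cN\leq\Perm(G): \cN\mbox{ is regular and normalized by }\lambda(G)\}.\]
The isomorphism class of $\cN$ is the \emph{type} of the structure, and $\E(G,N)$ denotes the set of members of $\E(G)$ isomorphic to a given group $N$.

For $\cN\in\E(G)$, let $\cN^\star$ be its centralizer in $\Perm(G)$, called its \emph{opposite}. As in Byott's translation \cite{By96}, the bijection $\cN\to G$, $\eta\mapsto\eta(1)$, identifies $\Perm(G)$ with $\Perm(\cN)$ in such a way that
\begin{equation}\label{translate}
\cN=\lambda(\cN),\quad \cN^\star=\rho(\cN),\quad \lambda(G)\mbox{ is a regular subgroup of }\Hol(\cN).
\end{equation}
In particular $\cN^\star$ belongs to $\E(G)$, is isomorphic to $\cN$, and has opposite $\cN$.

We are concerned with the symmetric group $S_n$ for $n\geq 5$. As usual, $A_n$ is the alternating group, $C_n$ is the cyclic group of order $n$, and $M_{10}$ is the Mathieu group of degree $10$. Carnahan and Childs \cite{CC} counted the structures of types $S_n$ and $A_n\times C_2$, and for $n=6$ those of types $M_{10}$ and $\PGL(2,9)$. That no further type occurs was proved for $n=5$ by Crespo, Rio and Vela \cite{CRV}, and for all $n\geq5$ by Tsang \cite[Theorem 1.3]{TsangSn}. Together, these results read as follows.

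\begin{thm}\label{thm count}
Let $n\geq5$, and put $c_k=n!/((n-2k)!\,2^k\,k!)$ for $0\leq k\leq n/2$. For every group $N$ of order $n!$,
\[ \#\E(S_n,N)=\begin{cases}
2\sum_{k\ \mathrm{even}}c_k&\mbox{if }N\simeq S_n,\\
2\sum_{k\ \mathrm{odd}}c_k&\mbox{if }N\simeq A_n\times C_2,\\
72&\mbox{if $n=6$ and }N\simeq M_{10},\\
0&\mbox{otherwise}.
\end{cases}\]
Consequently $\#\E(S_n)=2\sum_k c_k$ for $n\neq6$, and $\#\E(S_6)=224$.
\end{thm}

We prove all of Theorem~\ref{thm count}, the counts included, by way of a description of $\E(S_n)$ that is uniform in $n$. For $\theta\in\Aut(S_n)$ with $\theta^2=1$, put
\[ \cN_\theta=\lambda(A_n)\,\cup\,\lambda(S_n\setminus A_n)\,\theta\ \subset\ \Hol(S_n).\]

\begin{thm}\label{thm list}
Let $n\geq5$. As $\theta$ runs over the automorphisms of $S_n$ with $\theta^2=1$, the sets $\cN_\theta$ and $\cN_\theta^\star$ run exactly once through $\E(S_n)$.
\end{thm}

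The proof in \cite{TsangSn} distinguishes two cases. A perfect $N$ is shown to be the double cover of $A_n$, which is then excluded by computing centralizers in that cover. For a non-perfect $N$, it invokes the proof of \cite[Theorem 1.7]{TsangHG} and Byott's theorem on simple Galois groups \cite{By04}, which rests on Guralnick's classification of subgroups of prime power index \cite{Gur}. The groups containing $A_n$ with index two are then listed, by computer when $n=6$, and the counts are quoted from \cite{CC}. The generalization to almost simple groups in \cite{TsangAS} follows the same lines. Our proof uses none of these results, no double covers and no computer. From the classification of finite simple groups it takes only the solvability of outer automorphism groups, which the earlier proofs also need.

Several of the ideas are borrowed. Passing to a characteristically simple section and showing that the action on it is inner comes from \cite{By04} and \cite[Section 4]{TsangHG}. Looking for fixed points of a pair of homomorphisms goes back to \cite{CC} and \cite{BC}. When $N$ is already known to contain $A_n$, Proposition~\ref{prop1} below and the pairing of opposites are in \cite[Section 3]{TsangAS}. For inner $\theta$, the groups $\cN_\theta$ are written down by Koch \cite[Example 3.7]{Koch}. The saving here has two sources: abelian sections are handled by the elementary Lemmas~\ref{lem odd}--\ref{lem inner}, and Proposition~\ref{prop1} is proved before $N$ is identified.

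\section{Hopf-Galois structures on a Galois $S_n$-extension for $n\geq5$}

From now on $n\geq5$, $G=S_n$ and $A=A_n$. Thus $A$ is non-abelian simple, and every non-trivial normal subgroup of $G$ contains $A$. We identify $G$ with $\Inn(G)\leq\Aut(G)$, and we use the following standard facts.

\begin{enumerate}[(F1)]
\item A primitive subgroup of $S_n$ containing a $3$-cycle contains $A_n$ (Jordan; see \cite[Theorem 3.3A]{DM}).
\item In a finite group, any two complements of a normal Sylow $2$-subgroup are conjugate (Schur--Zassenhaus; see \cite[9.1.2]{Rob}).
\item A non-trivial finite characteristically simple group is a direct power $T^m$ of a simple group $T$. If $T$ is non-abelian, then $\Out(T^m)\simeq\Out(T)^m\rtimes S_m$ \cite[3.3.15 and 3.3.20]{Rob}.
\item If $T$ is a finite simple group, then $\Out(T)$ is solvable (Schreier's conjecture; see \cite[Theorem 1.46]{Gor}).
\item For $n\neq6$, every automorphism of $A$ or of $G$ is conjugation by an element of $G$. For $n=6$, we have $\Aut(G)/A\simeq C_2\times C_2$, and the three intermediate subgroups are $G$, $\PGL(2,9)$ and $M_{10}$. There are then $36$ involutions in $\Aut(G)\setminus G$, all lying in $\PGL(2,9)$. See \cite[Section 2.4]{Wilson} and the entry for $A_6$ in \cite{Atlas}.
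\end{enumerate}

Both theorems follow from two propositions.

\begin{prop}\label{prop1}
If $G$ is a regular subgroup of $\Hol(N)$ for a group $N$, then $A\leq\lambda(N)$ or $A\leq\rho(N)$.
\end{prop}

\begin{prop}\label{prop2}
The map $\theta\mapsto\cN_\theta$ is a bijection from $\{\theta\in\Aut(G):\theta^2=1\}$ onto the set of members of $\E(G)$ that contain $\lambda(A)$. Moreover,
\[ \cN_\theta\simeq\begin{cases}
S_n&\mbox{if }\theta\in A,\\
A_n\times C_2&\mbox{if }\theta\in G\setminus A,\\
M_{10}&\mbox{if }\theta\notin G.
\end{cases}\]
\end{prop}

\begin{proof}[Proof of Theorems~$\ref{thm count}$ and~$\ref{thm list}$]
Let $\cN\in\E(G)$. By (\ref{translate}) and Proposition~\ref{prop1}, one of $\cN$ and $\cN^\star$ contains $\lambda(A)$. Only one does, since $\cN\cap\cN^\star$ is abelian. Proposition~\ref{prop2} now gives Theorem~\ref{thm list}, and shows that each $\theta$ contributes two structures of the stated type.

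The elements of $G$ with square $1$ are the products of $k$ disjoint transpositions for $0\leq k\leq n/2$. There are $c_k$ such products, and they lie in $A$ exactly when $k$ is even. By (F5), the only other choices of $\theta$ are $36$ involutions for $n=6$. This gives Theorem~\ref{thm count}, the total for $n=6$ being $2(1+15+45+15+36)=224$.
\end{proof}

Subsections~\ref{sec two}--\ref{sec fixed} prove Proposition~\ref{prop1}, and in them $G$ is a regular subgroup of $\Hol(N)$, so that $|N|=n!$. For any group $\Gamma$, let $\ff,\fh:\Hol(\Gamma)\to\Aut(\Gamma)$ be the projections with kernels $\rho(\Gamma)$ and $\lambda(\Gamma)$, respectively. They are homomorphisms, and
\begin{equation}\label{fh}
\sigma(x)=\ff(\sigma)(x)\cdot\sigma(1)=\sigma(1)\cdot\fh(\sigma)(x)\qquad(\sigma\in\Hol(\Gamma),\ x\in\Gamma).
\end{equation}
Our goal is to show that $\ff(A)=1$ or $\fh(A)=1$. If $W$ is a characteristic subgroup of $N$, then (\ref{fh}) shows that $G$ permutes the cosets of $W$ by elements of $\Hol(N/W)$. This action is transitive, so
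\begin{equation}\label{stab}
\mbox{the stabilizer in $G$ of any point of $N/W$ has order $|W|$.}
\end{equation}

\subsection{Bounding the quotients of $2$-power order}\label{sec two}

We begin with an observation on permutations.

\begin{lem}\label{lem odd}
If a subgroup $H$ of $G$ contains a conjugate of every element of odd order, then $H$ contains $A$.
\end{lem}

\begin{proof}
For odd $n$, the group $H$ contains an $n$-cycle and an $(n-2)$-cycle $\gamma$. For even $n$, it contains an element of cycle type $(3,n-3)$ and an $(n-1)$-cycle $\gamma$. In either case $H$ is transitive.

Let $\Delta$ be a block for $H$ with $|\Delta|>1$ which contains a fixed point of $\gamma$. Then $\gamma(\Delta)=\Delta$, and $|\Delta|$ divides $n$. If $\gamma$ fixed every point of $\Delta$, we would have $|\Delta|=2$ with $n$ odd, which is impossible. So $\Delta$ contains the support of $\gamma$, and $|\Delta|>n/2$ forces $|\Delta|=n$. Hence $H$ is primitive. It contains a $3$-cycle, so (F1) applies.
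\end{proof}

Let $M$ be the smallest normal subgroup of $N$ such that $N/M$ is a $2$-group. It is characteristic in $N$.

\begin{lem}\label{lem two}
We have $[N:M]\leq2$.
\end{lem}

\begin{proof}
Put $P=N/M$, and let $H$ be the stabilizer in $G$ of $1\in P$. Let $\sigma\in G$ have odd order, let $\overline\sigma$ be its image in $\Hol(P)$, and put $\varphi=\ff(\overline\sigma)\in\Aut(P)$. Both $\langle\overline\sigma\rangle$ and $\langle\varphi\rangle$ have odd order, so both are complements of the $2$-group $\rho(P)$ in $\rho(P)\langle\overline\sigma\rangle=\rho(P)\langle\varphi\rangle$. By (F2) they are conjugate. Since $\varphi$ fixes $1$, it follows that $\sigma$ fixes a point of $P$. By transitivity, some conjugate of $\sigma$ lies in $H$. Lemma~\ref{lem odd} now gives $|P|=[G:H]\leq2$.
\end{proof}

\subsection{Finding a section isomorphic to $A_n$}\label{sec section}

Choose $M_0$ maximal among the proper characteristic subgroups of $M$. Then $M_0$ is characteristic in $N$, and by (F3)
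\[ Q:=M/M_0\simeq T^m\quad\mbox{for a simple group $T$ and some $m\geq1$}.\]
The minimality of $M$ shows that $Q$ is not a $2$-group, so an odd prime $p$ divides $|T|$. As $p^m$ divides $n!$, Legendre's formula gives
\begin{equation}\label{m bound}
m\leq\sum_{i\geq1}\left\lfloor\frac{n}{p^i}\right\rfloor<\frac{n}{p-1}\leq\frac n2.
\end{equation}

\begin{lem}\label{lem inner}
Every homomorphism $G\to\Aut(Q)$ maps $A$ into $\Inn(Q)$.
\end{lem}

\begin{proof}
Suppose that $T$ is non-abelian, and consider the induced map from $A$ to $\Out(Q)\simeq\Out(T)^m\rtimes S_m$. Its projection to $S_m$ is trivial, because $m!<|A|$ by (\ref{m bound}). Its image therefore lies in $\Out(T)^m$, which is solvable by (F4), and so is trivial.

Suppose that $T=C_p$, so that $\Aut(Q)=\GL_m(\mathbb{F}_p)$. A homomorphism that is non-trivial on $A$ is injective. Its image then has trivial center, and so does not contain $-I$. Thus $-I$ and the images of $\lfloor n/2\rfloor$ disjoint transpositions generate an elementary abelian group of order $2^{\lfloor n/2\rfloor+1}$. But commuting involutions in $\GL_m(\mathbb{F}_p)$ can be diagonalized simultaneously, so this order is at most $2^m$. This contradicts (\ref{m bound}).
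\end{proof}

By Lemma~\ref{lem two}, the group $A$ acts trivially on $N/M$. It therefore preserves the subset $Q$ of $N/M_0$.

\begin{lem}\label{lem uv}
We have $Q\simeq A$ and $[N:M]\cdot|M_0|=2$. Moreover, there are homomorphisms $u,v:A\to Q$ such that
\begin{equation}\label{uv}
\sigma(x)=u(\sigma)\,x\,v(\sigma)^{-1}\qquad(\sigma\in A,\ x\in Q).
\end{equation}
\end{lem}

\begin{proof}
Since $|Q|\geq3$, we have $|M_0|<|A|$. By (\ref{stab}), the action of $A$ on $Q$ is then non-trivial, hence faithful. Lemma~\ref{lem inner} shows that $\ff(A)$ induces inner automorphisms of $Q$. So by (\ref{fh}), the action embeds $A$ in $\rho(Q)\Inn(Q)=\lambda(Q)\rho(Q)$.

In particular $Q$ is non-abelian. Being a power of a simple group, it is perfect and has trivial center. Hence $\lambda(Q)\rho(Q)=\lambda(Q)\times\rho(Q)$, and the two projections give $u$ and $v$. One of them is non-trivial, hence injective, and its image has index at most two because $|Q|\leq n!$. A perfect group has no subgroup of index two, so $Q\simeq A$. Finally, $n!=[N:M]\cdot|Q|\cdot|M_0|$ gives $[N:M]\cdot|M_0|=2$.
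\end{proof}

\subsection{Showing that one of the two projections is trivial on $A_n$}\label{sec fixed}

The next lemma deals at once with the two possibilities $|M_0|=1$ and $|M_0|=2$.

\begin{lem}\label{lem fixed}
One of $u$ and $v$ is trivial.
\end{lem}

\begin{proof}
Otherwise both are isomorphisms, and $v^{-1}u\in\Aut(A)$. Take $\sigma\in A$ to be a $3$-cycle if $n\neq6$, and an element of order four if $n=6$. The conjugacy class of $\sigma$ in $A$ is preserved by $\Aut(A)$. For $n\neq6$, this holds by (F5) because the $3$-cycles form one class of $A$. For $n=6$, it holds because the elements of order four, all of cycle type $(4,2)$, form one class of $A$.

It follows that $u(\sigma)=x\,v(\sigma)\,x^{-1}$ for some $x\in Q$. By (\ref{uv}), this says that $\sigma(x)=x$. But $\sigma$ has order greater than two, whereas by (\ref{stab}) the stabilizer of $x$ has order $|M_0|\leq2$.
\end{proof}

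\begin{proof}[Proof of Proposition~$\ref{prop1}$]
Comparing (\ref{fh}) with (\ref{uv}), we see that for $\sigma\in A$ the automorphisms $\ff(\sigma)$ and $\fh(\sigma)$ act on $Q$ as conjugation by $u(\sigma)$ and $v(\sigma)$, respectively. By Lemma~\ref{lem fixed}, one of the groups $\ff(A)$ and $\fh(A)$, say $B$, acts trivially on $Q$. It also acts trivially on $M_0$ and $N/M$, whose orders are $1$ and $2$ in some order. Taking $W=M$ if $M_0=1$, and $W=M_0$ if $M=N$, we obtain a normal subgroup $W$ such that $B$ acts trivially on both $W$ and $N/W$.

Such a group of automorphisms is abelian, by the following standard argument. For $\varphi\in B$ and $x\in N$, put $d_\varphi(x)=x^{-1}\varphi(x)\in W$. Since $\varphi$ fixes both $w$ and $xwx^{-1}$ for every $w\in W$, the element $d_\varphi(x)$ lies in the center $Z(W)$. Also $d_{\varphi\psi}(x)=d_\varphi(x)d_\psi(x)$ for $\varphi,\psi\in B$. Thus $\varphi\mapsto d_\varphi$ embeds $B$ in the abelian group of maps $N\to Z(W)$.

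As $B$ is a quotient of $A$, we conclude that $B=1$. In other words, $A$ lies in $\ker(\ff)=\rho(N)$ or in $\ker(\fh)=\lambda(N)$.
\end{proof}

\subsection{Listing the regular subgroups which contain $\lambda(A_n)$}

It remains to prove Proposition~\ref{prop2}, for which we work in $\Perm(G)$.

\begin{proof}[Proof of Proposition~$\ref{prop2}$]
We have $\cN_1=\lambda(G)\in\E(G)$. If $\theta$ has order two, then $\cN_\theta$ is the kernel of the homomorphism
\[ \lambda(G)\rtimes\langle\theta\rangle\longrightarrow\{\pm1\};\qquad\lambda(\sigma)\theta^i\mapsto\mathrm{sgn}(\sigma)(-1)^i,\]
so it is a subgroup normalized by $\lambda(G)$. It is regular because $\lambda(\sigma)\theta^i$ sends $1$ to $\sigma$. Distinct $\theta$ give distinct $\cN_\theta$, since $\fh(\cN_\theta)=\langle\theta\rangle$.

Conversely, let $\cN\in\E(G)$ contain $\lambda(A)$. Conjugation by $\lambda(G)$ is trivial on the group $\cN/\lambda(A)$ of order two, so $[\lambda(G),\cN]\leq\lambda(A)\leq\lambda(G)$. Hence $\cN$ normalizes $\lambda(G)$, that is, $\cN\leq\Hol(G)$. Write an element of $\cN\setminus\lambda(A)$ as $\lambda(\tau)\theta$ with $\tau\in G$ and $\theta\in\Aut(G)$. Its square lies in $\lambda(A)$, so $\theta^2=1$. It sends $1$ to $\tau$, so $\tau\notin A$ by regularity. Therefore $\cN=\cN_\theta$.

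To find the type, apply $\ff:\Hol(G)\to\Aut(G)$, which sends $\lambda(\sigma)\theta^i$ to $\sigma\theta^i$. It is injective on $\lambda(A)$, and
\[ \ff(\cN_\theta)=A\cup(G\setminus A)\theta.\]
\begin{enumerate}[(1)]
\item If $\theta\in A$, the image is $G$, which has order $|\cN_\theta|$. So $\cN_\theta\simeq S_n$.
\item If $\theta\in G\setminus A$, the image is $A$. The kernel is then a normal complement of order two to $\lambda(A)$ in $\cN_\theta$, so $\cN_\theta\simeq A_n\times C_2$.
\item If $\theta\notin G$, then $n=6$ and $\theta\in\PGL(2,9)\setminus A$ by (F5). The image is the third intermediate subgroup $M_{10}$, which has order $|\cN_\theta|$. So $\cN_\theta\simeq M_{10}$.\qedhere
\end{enumerate}
\end{proof}

\begin{thebibliography}{99}

\bibitem{By96}
N. P. Byott, \emph{Uniqueness of Hopf Galois structure for separable field extensions}, Comm. Algebra 24 (1996), 3217--3228.

\bibitem{By04}
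N. P. Byott, \emph{Hopf-Galois structures on field extensions with simple Galois groups}, Bull. London Math. Soc. 36 (2004), 23--29.

\bibitem{BC}
N. P. Byott and L. N. Childs, \emph{Fixed-point free pairs of homomorphisms and nonabelian Hopf-Galois structures}, New York J. Math. 18 (2012), 707--731.

\bibitem{CC}
S. Carnahan and L. N. Childs, \emph{Counting Hopf Galois structures on non-abelian Galois field extensions}, J. Algebra 218 (1999), 81--92.

\bibitem{Atlas}
J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{CRV}
T. Crespo, A. Rio and M. Vela, \emph{Hopf Galois structures on symmetric and alternating extensions}, New York J. Math. 24 (2018), 451--457.

\bibitem{DM}
J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{Gor}
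D. Gorenstein, \emph{Finite simple groups: an introduction to their classification}, Plenum, 1982.

\bibitem{GP}
C. Greither and B. Pareigis, \emph{Hopf Galois theory for separable field extensions}, J. Algebra 106 (1987), 239--258.

\bibitem{Gur}
R. M. Guralnick, \emph{Subgroups of prime power index in a simple group}, J. Algebra 81 (1983), 304--311.

\bibitem{Koch}
A. Koch, \emph{Abelian maps, bi-skew braces, and opposite pairs of Hopf-Galois structures}, arXiv:2007.08967.

\bibitem{Rob}
D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Graduate Texts in Mathematics 80, Springer, 1996.

\bibitem{TsangHG}
C. Tsang, \emph{Non-existence of Hopf-Galois structures and bijective crossed homomorphisms}, arXiv:1805.10830.

\bibitem{TsangSn}
C. Tsang, \emph{Hopf-Galois structures on a Galois $S_n$-extension}, arXiv:1812.06419.

\bibitem{TsangAS}
C. Tsang, \emph{Hopf-Galois structures on finite extensions with almost simple Galois group}, arXiv:1911.10336.

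\bibitem{Wilson}
R. A. Wilson, \emph{The finite simple groups}, Graduate Texts in Mathematics 251, Springer, 2009.

\end{thebibliography}

\end{document}
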